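\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}

\title[Positive shadows via convexity]{Positive shadows via convexity, and two conjectures on Somos-4 and Markov numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Running a recurrence over the dual numbers produces a second sequence, its shadow. Laurent positivity does not decide the sign of a shadow, but it gives a convexity inequality that compares the shadows of two different solutions.

We apply this inequality to all Gale--Robinson recurrences. The positive shadows of any positive solution form a cone with nonempty interior. For almost every solution, one linear form in the initial shadow decides the eventual sign whenever it does not vanish. We find this form for the classical Somos-4 and Somos-5 sequences, and we prove the positivity conjecture of Ovsienko and Tabachnikov for Somos-4.

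We also determine all nonnegative shadows of the Markov tree, and obtain the quadrilateral conjectured by Bonin and Ovsienko.
\end{abstract}

\maketitle

\section{Introduction}

A dual number has the form $a+b\varepsilon$ with $\varepsilon^2=0$. Ovsienko and Tabachnikov \cite{OT} ran Somos and Gale--Robinson recurrences over the dual numbers, in search of a super analogue of cluster algebras. The coefficients $b_n$ of $\varepsilon$ form the \emph{shadow} of the original sequence \cite{O}. Their integrality comes from the Laurent phenomenon \cite{FZ}. Their positivity is a separate question: a shadow is a derivative of a Laurent polynomial, and negative exponents contribute negative terms.

The first example is the Somos-4 sequence $1,1,1,1,2,3,7,23,\dots$, defined by $a_na_{n+4}=a_{n+1}a_{n+3}+a_{n+2}^2$. Its shadows are the solutions of
\begin{equation}\label{lin4}
a_nb_{n+4}+a_{n+4}b_n=a_{n+1}b_{n+3}+a_{n+3}b_{n+1}+2a_{n+2}b_{n+2}.
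\end{equation}
Let $b^1,\dots,b^4$ be the shadows whose initial values are the four unit vectors. Both $b^1$ and $b^2$ soon take negative values.

\begin{Conjecture}[\cite{OT}]\label{conjS}
The shadow $b^3=(0,0,1,0,2,4,5,48,94,635,\dots)$ satisfies $b^3_n>0$ for all $n\ge5$.
\end{Conjecture}

Hone \cite{H} solved the dual Somos-4 recurrence by elliptic functions and by Hankel determinants, and Harrow and Hone \cite{HH} treated Somos-5. As far as we know, Conjecture \ref{conjS} has not been derived from these formulas. We prove that $b^3_n>a_n/6$ for $n\geq5$ (Theorem \ref{thmS}). We also show that $b^2$ is eventually positive, while $b^1$ and $b^4$ are eventually negative (Theorem \ref{thmsign}).

The method needs no explicit solution, so it applies to every Gale--Robinson recurrence, including Somos-6 and Somos-7. For each positive solution we prove that the positive shadows fill a cone with nonempty interior. For almost all solutions, $b_n/(n^2a_n)$ converges to a nonzero linear form in the initial shadow (Theorem \ref{mainthm}). The inputs are the positivity theorems of Speyer \cite{S} and of Carroll and Speyer \cite{CS}, and the classical log-convexity of sums of exponentials (see \cite{K}). From them we build a convex invariant of the recurrence, by the limit procedure familiar from canonical heights.

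The second example is the Markov tree, whose shadows were studied in \cite{O,BO,V}. Start from $(1+\alpha\varepsilon,1+\beta\varepsilon,1+\gamma\varepsilon)$, mutate the first entry, then the second, and continue along the binary tree that follows. Section \ref{secM} gives the precise definition. In our notation, Bonin and Ovsienko proposed the following.

\begin{Conjecture}[\cite{BO}]\label{conjM}
Normalize $\gamma=1$. The points $(\alpha,\beta)$ for which no negative shadow occurs form the quadrilateral with vertices $(0,0)$, $(\frac12,0)$, $(1,1)$, $(0,2)$.
\end{Conjecture}

We prove this in Theorem \ref{thmM}. The main step is an elementary counterpart of Thurston's convexity theorem for differentials of length functions \cite{T}.

Section 2 fixes notation and records the results we quote. Section 3 treats general Gale--Robinson recurrences. Section 4 proves Conjecture \ref{conjS}, and Section 5 proves Conjecture \ref{conjM}.

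\section{Preliminaries}

\subsection{Shadows and convexity}

\begin{Definition}
Let $F$ be a rational function of $N$ variables that is regular and positive at $a\in\R^N_{>0}$. For $y\in\R^N$, write $F(a+y\varepsilon)=F(a)+b\varepsilon$. We call $b$ the {\bf shadow} of $F$ with initial values $y$, and $b/F(a)$ the {\bf relative shadow}.
\end{Definition}

Thus the relative shadow is the derivative of $\log F$, taken in logarithmic coordinates, in the direction $z=(y_i/a_i)_i$. It is linear in $z$.

\begin{Lemma}\label{convex}
Let $F\neq0$ be a Laurent polynomial with nonnegative coefficients, and put $f(p)=\log F(e^{p_1},\dots,e^{p_N})$. Then $\nabla f(p)$ lies in the Newton polytope of $F$, the function $f$ is convex, and for all $p,p'$,
\[
\nabla f(p)\cdot(p-p')\ \ge\ f(p)-f(p')\ \ge\ \nabla f(p')\cdot(p-p').
\]
\end{Lemma}

\begin{proof}
Give each exponent vector of $F$ a probability proportional to the value of its term. Then $\nabla f$ is the mean and the Hessian of $f$ is the covariance matrix. The inequalities hold for every differentiable convex function.
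\end{proof}

\subsection{Gale--Robinson recurrences}

\begin{Definition}
A {\bf Gale--Robinson recurrence} is a recurrence
\begin{equation}\label{GR}
x_nx_{n+N}=\sum_{j=1}^m\alpha_j\,x_{n+r_j}x_{n+N-r_j},\qquad \alpha_j>0,\quad 0<r_j<N,
\end{equation}
where either $m=2$, or $m=3$ and $r_1+r_2+r_3=N$.
\end{Definition}

Throughout we assume that $\gcd(N,r_1,\dots,r_m)=1$ and that the pairs $\{r_j,N-r_j\}$ are not all equal. Otherwise \eqref{GR} splits into independent recurrences or is monomial. The Somos-$N$ recurrences for $N=4,5,6,7$ have $\alpha_j=1$ and $(r_j)=(1,2)$, $(1,2)$, $(1,2,3)$, $(1,2,4)$ respectively.

\begin{Theorem}[\cite{S} for $m=2$, \cite{CS} for $m=3$]\label{pos}
Each $x_n$, $n\ge1$, is a Laurent polynomial in $x_1,\dots,x_N$ with nonnegative coefficients. There is a constant $C$ such that all its exponent vectors have $\ell^1$-norm at most $Cn^2$. For $m=2$, the coefficients are polynomials in $\alpha_1,\alpha_2$ with nonnegative coefficients.
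\end{Theorem}

The bound on exponents is read off from the formulas of \cite{S,CS}. They express $x_n$ as a sum over perfect matchings or groves. Each term involves $O(n^2)$ initial vertices of the octahedron or cube recurrence, each with a bounded exponent.

\section{From Laurent positivity to positive shadows}

We compare an arbitrary positive solution of \eqref{GR} with the solution $e^{\kappa n^2}$. Here $\kappa$ is the unique real number for which the weights
\[
\theta_j=\alpha_j\,e^{-2\kappa r_j(N-r_j)}
\]
have sum $1$. Let $S$ be the shift of sequences, $(Sd)_n=d_{n+1}$, and put
\[
L_j=(1-S^{r_j})(1-S^{N-r_j}),\qquad L=\sum_j\theta_jL_j .
\]
For a positive sequence $(a_n)_{n\geq 1}$ set $d_n=\log a_n-\kappa n^2$. Then \eqref{GR} becomes
\begin{equation}\label{drec}
\sum_j\theta_j\exp\bigl(-(L_jd)_n\bigr)=1 .
\end{equation}
A solution is determined by $p=(d_1,\dots,d_N)\in\R^N$, and we write $d_n=f_n(p)$. By Lemma \ref{convex} and Theorem \ref{pos}, each $f_n$ is convex, and
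\begin{equation}\label{lip}
f_n(0)=0,\qquad |f_n(p)-f_n(p')|\le Cn^2\|p-p'\|_\infty .
\end{equation}
The relative shadow with relative initial values $z$ is $s_n=\nabla f_n(p)\cdot z$.

Let $\G$ be the space of sequences annihilated by every $L_j$. Taking the first $N$ terms, we regard $\G$ as a subspace of $\R^N$. It is a proper subspace, because two of the $L_j$ differ, and it contains the sequences $1$ and $n$. By \eqref{drec},
\begin{equation}\label{gauge}
f_n(p+g)=f_n(p)+g_n\qquad(g\in\G).
\end{equation}
So every $g\in\G$ is a relative shadow of every solution. Differentiating \eqref{drec} shows that, when $p\in\G$, the relative shadows are exactly the solutions of $Ls=0$.

Finally put $e_n=(Ld)_n$. By \eqref{drec},
\begin{equation}\label{defect}
e_n=\sum_j\theta_j\Bigl(\exp\bigl(-(L_jd)_n\bigr)-1+(L_jd)_n\Bigr).
\end{equation}
The function $e^{-t}-1+t$ is convex and is positive for $t\neq0$. Hence $e_n\ge0$, and if $e_n$ is small then all the $(L_jd)_n$ are small.

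\begin{Lemma}\label{roots}
Write $\chi(t)=\sum_j\theta_j(1-t^{r_j})(1-t^{N-r_j})=(1-t)^2\psi(t)$. Then $\psi(1)>0$, and all roots of $\psi$ are simple and have modulus $1$.
\end{Lemma}

\begin{proof}
We have $\psi(1)=\sum_j\theta_jr_j(N-r_j)>0$. For $|t|<1$ the identity
\[
\frac{(1-t^r)(1-t^{N-r})}{1-t^N}=2\left(\frac{1+t^r}{1-t^r}+\frac{1+t^{N-r}}{1-t^{N-r}}\right)^{-1}
\]
shows that $h(t)=\chi(t)/(1-t^N)$ has positive real part. So $\chi$ has no root in the open disc. Since $\chi$ is palindromic, all its roots lie on the unit circle.

Let $t_0\ne1$ be a root. If $t_0^N=1$, then $0=\chi(t_0)=\sum_j\theta_j|1-t_0^{r_j}|^2$, which contradicts the gcd condition. So $h$ is holomorphic at $t_0$. Near a multiple zero, $h$ would take values with negative real part inside the disc. Thus $t_0$ is simple.
\end{proof}

In particular, every solution of $Ls=0$ is an affine function of $n$ plus a bounded sequence.

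\begin{Lemma}\label{sum}
For each $p$, the sums $E_n=e_1+\dots+e_n$ satisfy $E_n=O(n)$, and
\[
d_n=\frac1{\psi(1)}\sum_{k=1}^n(n-k)e_k+O(n).
\]
\end{Lemma}

\begin{proof}
The sequence $D=\psi(S)d$ satisfies $(S-1)^2D=e$. Since $e_k\geq0$, this gives $D_{2n+1}\ge nE_n-O(n)$. By \eqref{lip} we have $D_n=O(n^2)$, so $E_n=O(n)$.

Write $1/\chi(t)=\sum_{k\geq0}G_kt^k$. By Lemma \ref{roots}, $G_k=k/\psi(1)+O(1)$. Solving $Ld=e$ gives
\[
d_n=d^0_n+\sum_{k=1}^{n-N}G_{n-N-k}\,e_k ,
\]
where $Ld^0=0$. Now use $d^0_n=O(n)$ and $E_n=O(n)$.
\end{proof}

\begin{Lemma}\label{window}
For each $\delta>0$ there is $\eta>0$ such that $e_1+\dots+e_N<\eta$ implies $\operatorname{dist}(p,\G)<\delta$.
\end{Lemma}

\begin{proof}
Consider the linear map sending $(d_1,\dots,d_{2N})$ to the numbers $(L_jd)_n$ with $1\le j\le m$ and $1\le n\le N$. A vector in its kernel extends to a solution $g$ of $Lg=0$. Each $L_jg$ is annihilated by $L$ and begins with $N$ zeros, so it vanishes. Hence $g\in\G$.

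By linear algebra, $\operatorname{dist}(p,\G)$ is therefore at most a constant times the maximum of these $|(L_jd)_n|$. The claim follows from \eqref{defect}.
\end{proof}

\begin{Proposition}\label{height}
The limit $q(p)=\lim f_n(p)/n^2$ exists for every $p\in\R^N$. The function $q$ is convex, vanishes on $\G$, and is positive outside $\G$.
\end{Proposition}

\begin{proof}
First define $q$ as the upper limit. It is convex and Lipschitz by \eqref{lip}, and nonnegative by Lemma \ref{sum}. By \eqref{gauge} it descends to $V=\R^N/\G$, and $q(0)=0$.

Let $\Phi(p)=(d_2,\dots,d_{N+1})$, so that $q\circ\Phi=q$. We have
\begin{equation}\label{last}
d_{N+1}=-p_1+\log\sum_j\theta_j\exp(p_{1+r_j}+p_{1+N-r_j}).
\end{equation}
Thus $\Phi$ is a diffeomorphism with Jacobian $\pm1$. Moreover $\Phi(p+g)=\Phi(p)+Sg$ for $g\in\G$, and $|\det S|_\G|=1$ by Lemma \ref{roots}. So $\Phi$ induces a volume-preserving diffeomorphism $\bar\Phi$ of $V$.

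Put $Z=q^{-1}(0)$, a convex $\Phi$-invariant set containing $\G$. Suppose that $Z\ne\G$.

\emph{Step 1: $Z$ has nonempty interior.} Take $p\in Z\setminus\G$. By Lemma \ref{window}, some $e_k$ is positive. After applying a power of $\Phi$ we may assume $e_1>0$. Then the exponents in \eqref{last} are not all equal, so $f_{N+1}(p/2)<f_{N+1}(p)/2$.

The points $\Phi(p/2)$ and $\Phi(p)/2$ both lie in $Z$, and they differ exactly in the last coordinate. So the linear span $W$ of $Z$ contains the last basis vector $\mathbf e_N$. For $p'\in Z$ and $0<t<1$ we have $\Phi(tp')/t\in W$, so $W$ is stable under $D\Phi(0)$. This linear map sends $\mathbf e_i$ into $\mathbf e_{i-1}+\R\mathbf e_N$ for $i\geq2$. Hence $W=\R^N$. Since $Z$ is convex and contains $0$, it has nonempty interior.

\emph{Step 2: a contradiction.} The image of $Z$ in $V$ contains a ball $B$. Choose a ball $U$ centred at $0$ with $\operatorname{vol}U<\operatorname{vol}B$.

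For $p\in Z$, Lemma \ref{sum} gives $nE_n\le\psi(1)d_{2n}+O(n)$, so $E_n=o(n)$. By Lemma \ref{window}, the set of $k$ with $\bar\Phi^k(p)\notin U$ then has density zero. Dominated convergence gives
\[
\frac1n\sum_{k=1}^n\operatorname{vol}\bigl(B\cap\bar\Phi^{-k}U\bigr)\longrightarrow\operatorname{vol}B .
\]
But every summand is at most $\operatorname{vol}U$. This contradiction proves $Z=\G$.

\emph{Step 3: the limit exists.} The convex function $q$ on $V$ vanishes only at $0$, so its sublevel sets are compact. They are $\bar\Phi$-invariant, and $e_1$ is a continuous function on $V$. By Birkhoff's ergodic theorem, $E_n/n$ converges for almost every $p$. By Lemma \ref{sum}, $f_n(p)/n^2$ converges for these $p$. By \eqref{lip}, it then converges for all $p$.
\end{proof}

We can now describe the signs of shadows.

\begin{Theorem}\label{mainthm}
Let $(a_n)$ be a positive solution of \eqref{GR}, and let $p\in\R^N$ be the corresponding point.

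(i) If $p\notin\G$, the relative shadow with initial values $z=p$ satisfies $s_n\ge d_n$. In particular, $\liminf s_n/n^2>0$.

(ii) The initial values whose shadow is positive for all $n\ge1$ form a convex cone with nonempty interior in $\R^N$.

(iii) For almost every $p$ there is a linear form $\ell\ne0$ such that every relative shadow satisfies $s_n=\ell(z)n^2+o(n^2)$.
\end{Theorem}

\begin{proof}
(i) Apply Lemma \ref{convex} with $p'=0$, and then Proposition \ref{height}.

(ii) The set is a convex cone because shadows are linear in their initial values. Suppose $p\notin\G$. By (i) and \eqref{gauge}, for large $c$ the vector $z^0=p+c(1,\dots,1)$ has $s_n\ge\epsilon n^2$ for all $n\ge1$, with some $\epsilon>0$. By \eqref{lip}, replacing $z^0$ by $z$ changes $s_n$ by at most $Cn^2\|z-z^0\|_\infty$. So $z^0$ is an interior point.

Suppose $p\in\G$. Then $|s_n|\le C'n\|z\|_\infty$ for all $z$, by Lemma \ref{roots}. The vector $(1,2,\dots,N)$ has $s_n=n$, so it is an interior point.

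(iii) The convex function $q$ is differentiable at almost every $p\notin\G$. At such a point put $\ell(z)=\nabla q(p)\cdot z$. Then $\ell(p)\ge q(p)>0$. For $t>0$, convexity gives
\[
\frac{f_n(p)-f_n(p-tz)}t\le s_n\le\frac{f_n(p+tz)-f_n(p)}t .
\]
Divide by $n^2$, let $n\to\infty$, and then let $t\to0$.
\end{proof}

\begin{Corollary}\label{ones}
Let all $\alpha_j=1$ and $a_1=\dots=a_N=1$. The shadow with initial values $y_i=(i-1)(N-i)$ satisfies $\liminf b_n/(n^2a_n)>0$. For all large $c$, the shadow with initial values $c+(i-1)(N-i)$ is positive.
\end{Corollary}

\begin{proof}
Here $\kappa>0$ and $p_i=-\kappa i^2$. So $p-\kappa y$ is affine in $i$, and lies in $\G$. For $n=1$ the $m$ terms of \eqref{drec} are equal. If $p\in\G$, this forces all $\theta_j$ to be equal, and hence all pairs $\{r_j,N-r_j\}$ to be equal. Thus $p\notin\G$. Now use Theorem \ref{mainthm}(i) and \eqref{gauge}.
\end{proof}

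\section{Conjecture \ref{conjS} and the signs of Somos shadows}

Let $(a_n)$ be the Somos-4 sequence, extended to all $n\in\mathbb Z$ by the recurrence. Let $\sigma_n$ and $\tau_n$ be the relative shadows with initial values $(0,1,1,0)$ and $(0,-1,1,0)$. Then
\begin{equation}\label{split}
b^3_n/a_n=(\sigma_n+\tau_n)/2 .
\end{equation}
We bound $\sigma_n$ by convexity and compute $\tau_n$ exactly.

\begin{Lemma}\label{lemsigma}
For all $n\ge1$ we have $\sigma_n>-1/12$.
\end{Lemma}

\begin{proof}
The number $\rho=e^{2\kappa}$ satisfies $\rho^4=\rho+1$, so $6/5<\rho<5/4$. The weight $\theta=\theta_1=\rho/(1+\rho)$ therefore satisfies $6/11<\theta<5/9$.

As in Corollary \ref{ones}, $p=2\kappa\,(0,1,1,0)+g$ with $g\in\G$. Lemma \ref{convex} with $p'=g$ gives $\sigma_n\ge\sigma_n^*$, where $\sigma^*$ is the solution of $L\sigma^*=0$ with initial values $(0,1,1,0)$.

We have $\chi(t)=(1-t)^2\bigl(t^2+(2-\theta)t+1\bigr)$. Define $\omega\in(0,\pi)$ by $2\cos\omega=\theta-2$. Then $\cos\frac\omega2=\frac{\sqrt\theta}2$ and $\cos\frac{3\omega}2=\frac{\sqrt\theta}2(\theta-3)$. Checking the four initial values gives
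\[
\sigma_n^*=\frac1{4-\theta}\left(3-\theta+\frac2{\sqrt\theta}\cos\Bigl(\bigl(n-\tfrac52\bigr)\omega\Bigr)\right).
\]
Since $3-\theta>2.44$, $2/\sqrt\theta<2.71$ and $4-\theta>3.44$, we get $\sigma_n^*>-0.27/3.44>-1/12$.
\end{proof}

Put $u_n=a_{n+1}a_{n-1}/a_n^2$ and $w_n=u_nu_{n+1}$. The next lemma uses the well-known first integral of Somos-4. Explicit solutions of \eqref{lin4} of this kind are given in \cite{H}.

\begin{Lemma}\label{lemtau}
We have $1\le w_n\le4$ and $\tau_{n+1}-\tau_n=5-3w_n$. Moreover, $\tau_n\ge3/7$ for all $n\ge5$.
\end{Lemma}

\begin{proof}
The recurrence reads $u_{n-1}u_n^2u_{n+1}=1+u_n$, that is, $w_{n-1}w_n=1+u_n$. Put $H_n=w_{n-1}+w_n+1/u_n$. Eliminating $w_{n-1}$ from $H_n$ and $w_{n+1}$ from $H_{n+1}$, and using $u_2=u_3=1$, gives
\begin{equation}\label{Hint}
H_n=w_n+\frac1{w_n}+\frac1{u_n}+\frac1{u_{n+1}}=H_{n+1}=4 .
\end{equation}
Thus $4\ge w_n+1/w_n+2/\sqrt{w_n}$, which forces $1\le w_n\le 4$. Also, $H_n+H_{n+1}=8$ and \eqref{Hint} give
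\begin{equation}\label{three}
w_{n-1}+w_n+w_{n+1}=4+1/w_n .
\end{equation}

A sequence $s$ is a relative shadow exactly when $v_n=s_{n+1}-2s_n+s_{n-1}$ satisfies the linearized equation
\[
v_{n+1}+2v_n+v_{n-1}=\frac{u_n}{1+u_n}\,v_n .
\]
Take $v_n=w_n-w_{n-1}=u_n(u_{n+1}-u_{n-1})$. Since $H_{n+1}=H_{n-1}$, the left side equals
\[
\frac1{u_{n-1}}-\frac1{u_{n+1}}=\frac{u_n^2\,(u_{n+1}-u_{n-1})}{1+u_n},
\]
which is the right side. So any sequence with differences $5-3w_n$ is a relative shadow. As $(w_1,w_2,w_3)=(2,1,2)$, the one starting at $0$ begins $0,-1,1,0$, and it equals $\tau$.

By \eqref{three},
\[
\tau_{n+2}-\tau_{n-1}=3\,(1-1/w_n)\ge0 .
\]
From $(w_3,w_4,w_5)=(2,\frac32,\frac76)$ we get $(\tau_5,\tau_6,\tau_7)=(\frac12,2,\frac37)$. The last claim follows.
\end{proof}

\begin{Theorem}\label{thmS}
For all $n\ge5$ we have $b^3_n>a_n/6$. In particular, Conjecture \ref{conjS} is true.
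\end{Theorem}

\begin{proof}
By \eqref{split} and the two lemmas, $b^3_n/a_n>\frac12\bigl(\frac37-\frac1{12}\bigr)=\frac{29}{168}>\frac16$.
\end{proof}

For the classical Somos-4 and Somos-5 sequences, the eventual sign is given by an explicit linear form.

\begin{Theorem}\label{thmsign}
Let $(b_n)$ be a shadow, with initial values $y$, of the Somos-4 or Somos-5 sequence starting from ones. Put
\[
\lambda(y)=y_2+y_3-y_1-y_4\ \text{ for Somos-4},\qquad \lambda(y)=2y_3-y_1-y_5\ \text{ for Somos-5}.
\]
If $\lambda(y)\ne0$, then $b_n$ has the sign of $\lambda(y)$ for all large $n$, and $|b_n|/a_n$ has order $n^2$. If $\lambda(y)=0$, then $b_n/a_n=O(n)$.
\end{Theorem}

\begin{proof}
The form $\lambda$ is positive on the initial vector of Corollary \ref{ones}. By that corollary and \eqref{lip}, it suffices to show that $s_n=O(n)$ on $\ker\lambda$. For Somos-4, this kernel is spanned by the relative shadows $1$, $n$ and $\tau_n$, so Lemma \ref{lemtau} applies.

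For Somos-5, put $w_n=a_{n+2}a_{n-1}/(a_na_{n+1})$. Then $w_{n-1}w_nw_{n+1}=1+w_n$. This shows that $J_n=w_{n-1}+w_n+w_{n+1}+1/w_n$ satisfies
\[
J_n=w_{n-1}+w_n+\frac1{w_{n-1}}+\frac1{w_n}+\frac1{w_{n-1}w_n}=J_{n-1}.
\]
In particular $w_n$ is bounded. A sequence $s$ is a relative shadow exactly when $v_n=s_{n+2}-s_{n+1}-s_n+s_{n-1}$ satisfies
\[
v_{n+1}+v_n+v_{n-1}=\frac{w_n}{1+w_n}\,v_n .
\]
Define $T$ by $T_1=0$ and $T_{n+1}-T_n=w_n$ (compare \cite{HH}). For $s=T$ we have $v_n=w_{n+1}-w_{n-1}$. Since $J_{n+1}=J_{n-1}$, both sides of the equation equal $1/w_{n-1}-1/w_{n+1}$. So $T$ is a relative shadow. It is $O(n)$ and begins $0,2,3,4,6$. Together with $1$, $n$ and $(-1)^n$, which lie in $\G$, it spans $\ker\lambda$.
\end{proof}

\begin{Remark}
A second positivity conjecture in \cite{OT} concerns Somos-4 with zero initial shadow and one of the two terms multiplied by $1+\varepsilon$. This one is a direct consequence of Speyer's theorem. Write $x_n(\alpha_1,\alpha_2)$ for the solution starting from ones. The shadow is $\partial x_n/\partial\alpha_j$ at $(1,1)$, which is nonnegative by Theorem \ref{pos}. For $n\geq 5$ it is nonzero, because $x_n(1,0)=x_n(0,1)=1$, whereas $w_k\ge1$ gives $a_{k+2}/a_k\geq2$ for $k\ge3$, and so $a_n\ge2$.
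\end{Remark}

\section{On Conjecture \ref{conjM}}\label{secM}

A Markov mutation replaces one entry $Z$ of a triple $(X,Y,Z)$ by $(X^2+Y^2)/Z$. Starting from variables $A,B,C$, put
\[
A'=\frac{B^2+C^2}{A},\qquad B'=\frac{A'^2+C^2}{B}.
\]

\begin{Definition}
The {\bf Markov tree} has root $(C,A',B')$. The two children of $(X,Y,Z)$ are
\[
\Bigl(X,\,Z,\,\frac{X^2+Z^2}Y\Bigr)\quad\text{and}\quad\Bigl(Z,\,Y,\,\frac{Y^2+Z^2}X\Bigr).
\]
Let $\mathcal M$ consist of $A$, $B$ and all entries of triples in this tree.
\end{Definition}

We evaluate at $(A,B,C)=(1+\alpha\varepsilon,1+\beta\varepsilon,1+\gamma\varepsilon)$ and write $X=x+\dot X\varepsilon$. The numbers $x$ are the Markov numbers, and the root is $(1,2,5)$. Conjecture \ref{conjM} asks when $\dot X\ge0$ for all $X\in\mathcal M$.

The function $K=(X^2+Y^2+Z^2)/(XYZ)$ is invariant under mutation. Its value is $3-\mu\varepsilon$, where $\mu=\alpha+\beta+\gamma$; this is the shadow Markov equation of \cite{BO}. Put $t_X=KX$. Then
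\begin{equation}\label{trace}
\dot X=\frac{\dot t_X+\mu x}{3},\qquad \dot t_C=2\gamma-\alpha-\beta,\qquad \dot t_{A'}=4(\beta+\gamma-2\alpha).
\end{equation}

\begin{Lemma}\label{cone}
For every entry $X$ of the Markov tree, $\dot t_X$ is a nonnegative linear combination of $\dot t_C$ and $\dot t_{A'}$.
\end{Lemma}

\begin{proof}
Every triple in the tree satisfies $z^2>x^2+y^2$. This holds at the root. For the first child it is equivalent to $x^2+z^2>y^2$, and the second child is symmetric.

We have $t_X^2+t_Y^2+t_Z^2=t_Xt_Yt_Z$. Taking coefficients of $\varepsilon$ gives
\[
(2z-3xy)\,\dot t_Z=(3yz-2x)\,\dot t_X+(3xz-2y)\,\dot t_Y .
\]
Here $2z-3xy=z-(x^2+y^2)/z>0$. The other two coefficients are positive because $z>x,y\ge1$. The lemma follows by induction along the tree.
\end{proof}

\begin{Lemma}\label{branch}
If $\dot t_C<0$ or $\dot t_{A'}<0$, then infinitely many elements of $\mathcal M$ have negative shadow.
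\end{Lemma}

\begin{proof}
Let $X$ be $C$ or $A'$, with $\dot t_X<0$. Follow the branch of the tree that keeps $X$. Its remaining entries $Z_0,Z_1,\dots$ satisfy
\[
Z_{k+1}+Z_{k-1}=\frac{X^2+Z_k^2+Z_{k-1}^2}{Z_{k-1}}=t_XZ_k .
\]
Near $(A,B,C)=(1,1,1)$ we have $t_X>2$. So $Z_k=P\nu^k+Q\nu^{-k}$, where $\nu>1$, $\nu+\nu^{-1}=t_X$, and $P,Q,\nu$ are smooth functions of $A,B,C$. At $(1,1,1)$ we have $P>0$, because the $z_k$ increase without bound. Hence $\dot Z_k/z_k=k\dot\nu/\nu+O(1)$. Since $\dot\nu$ has the sign of $\dot t_X$, this tends to $-\infty$.
\end{proof}

\begin{Theorem}\label{thmM}
All elements of $\mathcal M$ have nonnegative shadow if and only if
\[
\alpha\ge0,\qquad\beta\ge0,\qquad\alpha+\beta\le2\gamma,\qquad 2\alpha\le\beta+\gamma .
\]
In that case $\dot X\ge(\alpha+\beta+\gamma)x/3$ for every entry $X$ of the tree. So these shadows are strictly positive unless $\alpha=\beta=\gamma=0$. In particular, Conjecture \ref{conjM} is true.
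\end{Theorem}

\begin{proof}
The first two inequalities are necessary because $A,B\in\mathcal M$. The last two are necessary by Lemma \ref{branch} and \eqref{trace}.

Conversely, the four inequalities give $\gamma\geq0$, $\dot t_C\ge0$ and $\dot t_{A'}\ge0$. By Lemma \ref{cone}, $\dot t_X\ge0$ throughout the tree. Then \eqref{trace} gives $\dot X\ge\mu x/3$.

For $\gamma=1$, consecutive boundary lines meet at $(0,0)$, $(\frac12,0)$, $(1,1)$ and $(0,2)$.
\end{proof}

\begin{Corollary}
All variables obtained from $(A,B,C)$ by arbitrary sequences of mutations have nonnegative shadow if and only if $\alpha=\beta=\gamma\ge0$.
\end{Corollary}

\begin{proof}
Apply Theorem \ref{thmM} to all orderings of $A,B,C$. The three numbers $2\gamma-\alpha-\beta$, $2\alpha-\beta-\gamma$ and $2\beta-\gamma-\alpha$ are then nonnegative. Their sum is zero, so $\alpha=\beta=\gamma\geq0$. Conversely, in this case $\dot X=\alpha x$ by homogeneity.
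\end{proof}

\begin{Remark}
For the Markov tree the positivity cone is now known exactly. For Gale--Robinson recurrences we have not determined its boundary, even for Somos-4. Theorem \ref{mainthm}(iii) would hold for every $p\notin\G$ if $q$ were differentiable outside $\G$, and we leave this open.
\end{Remark}

\end{document}
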